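\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Statistical equilibria for the massive Thirring model]
{Statistical equilibria of arbitrary charge for the massive Thirring model}
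\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study invariant measures for the massive Thirring model, a cubic Dirac
equation, on the circle. Its Hamiltonian is indefinite already at the quadratic
level and does not define a Gibbs measure. For every real $s>\frac12$, we first
construct a conservation law at the $H^s$-level by taking an alternating sum of
Lyapunov exponents of the Lax operator along rays. We then construct the
associated generalized Gibbs measure and prove its invariance. Finally, we
obtain an invariant probability measure which is equivalent to the Gaussian
measure with Cameron--Martin space $H^s$. The charge is not restricted, and
$s>\frac12$ is the whole range in which the Gaussian field has finite charge.
To our knowledge, these are the first invariant measures of Gaussian type for a
nonlinear Dirac equation that retains both the positive and the negative energy
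states. As consequences, we obtain quasi-invariance of the Gaussian measures,
almost sure recurrence, and logarithmic bounds on solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Massive Thirring model}

We consider the massive Thirring model (MTM) on $\T=\R/\ell\Z$, $\ell>0$:
\begin{equation}\label{MTM}
\begin{cases}
i(\partial_t+\partial_x)u+v+|v|^2u=0,\\
i(\partial_t-\partial_x)v+u+|u|^2v=0,
\end{cases}
\qquad \psi=(u,v):\R\times\T\to\C^2 .
\end{equation}
This Dirac equation goes back to Thirring \cite{Th} and is completely
integrable \cite{KM}. We set
\[
\psi^\sharp(x)=(v(-x),u(-x)),\qquad \psi^c=(\bar u,-\bar v).
\]
The first map sends solutions to solutions, and the second reverses the sign of
the nonlinearity. As $\ell$ is arbitrary, \eqref{MTM} thus covers, after
scaling, every positive mass and every non-zero real coupling constant. The flow
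conserves the charge $\|\psi\|_{L^2}^2$ and the Hamiltonian
\[
H(\psi)=\int_\T \Im(\bar uu_x-\bar vv_x)-2\Re(u\bar v)-|u|^2|v|^2\,dx .
\]
The charge is critical for the scaling of the massless equation. On the line,
global well-posedness is due to Delgado \cite{De} in $H^1$ and to Candy
\cite{Ca} in $L^2$, and the equation is ill-posed below $L^2$ \cite{ST}.
Pelinovsky and Shimabukuro \cite{PS} used a higher order conservation law to
bound the $H^1$-norm of solutions of small charge uniformly in time.

Our goal is to construct statistical equilibria for \eqref{MTM}. Since the works
of Lebowitz, Rose, and Speer \cite{LRS} and Bourgain \cite{Bo}, the usual
candidate has been the Gibbs measure $e^{-H}d\psi$, realized as a weighted
Gaussian measure. For Dirac equations this fails at the first step. The
quadratic part of $H$ has eigenvalues $\pm\jb n$, where
$\jb n=(1+n^2)^{1/2}$, so there is no Gaussian measure to start from. De Suzzoni
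and Mal\'ez\'e \cite{dSM} recently constructed a Gibbs measure and stationary
weak solutions, without uniqueness, for a zonal Dirac--Hartree equation
\emph{projected onto the positive spectrum}. They left the treatment of the
negative spectrum open.

For integrable equations one may replace $H$ by other conservation laws. The
resulting generalized Gibbs measures have been constructed for KdV and the cubic
Schr\"odinger equation \cite{Zh}, the Benjamin--Ono equation \cite{TV,DTV}, the
intermediate long wave equation \cite{CLO} and, for small mass, the derivative
Schr\"odinger equation (DNLS) \cite{GLV}. Chapouto and Forlano \cite{CF} treated
KdV and mKdV at the fractional levels $\frac12<s<1$. We know of no such result
for a Dirac equation. In this paper, we do the following for the unmodified
equation \eqref{MTM}.
\begin{itemize}
\item[(i)] For each real $s>\frac12$, we construct a conservation law whose
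quadratic part is positive on both halves of the Dirac spectrum, together with
the associated weighted Gaussian measure (Theorem \ref{THM:1}).
\item[(ii)] We prove that this measure is invariant, and we obtain an invariant
probability measure with exactly the same null sets as the Gaussian measure
(Theorem \ref{THM:2}).
\end{itemize}

Throughout the paper, we fix $s>\frac12$ and work in a Sobolev space
\[
X=W^{\alpha,r}(\T;\C^2),\qquad 2\le r<\infty,\quad \tfrac1r<\alpha<s-\tfrac12 .
\]
Equation \eqref{MTM} has a global flow $\Phi_t$ on $X$; see Lemma \ref{LEM:GWP}.

\subsection{Conservation laws of MTM}

For $z=\lambda^2\in\C\setminus\{0\}$, the spectral problem of MTM is
\begin{equation}\label{Lax}
\varphi'=\mathsf L\varphi,\qquad
\mathsf L=\begin{pmatrix}\frac i2(k+q)&-ia^*\\-ia&-\frac i2(k+q)\end{pmatrix},
\end{equation}
where
\begin{equation}\label{coef}
k=\frac{z-z^{-1}}2,\quad q=\frac{|u|^2-|v|^2}2,\quad
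a=\frac{\lambda v-\lambda^{-1}u}2,\quad
a^*=\frac{\lambda\bar v-\lambda^{-1}\bar u}2 .
\end{equation}
Let $\Delta(z;\psi)$ be the trace of the monodromy matrix over one period, and
let $e^{\ell\gamma(z;\psi)}$ be its spectral radius. Neither depends on the sign
of $\lambda$, and both are conserved. The Lyapunov exponent $\gamma$ is defined
for all $z$ and $\psi$, without a choice of branch or a smallness condition.

Fix an even integer $M>4s$, and put $\omega_l=e^{i\pi(2l-1)/(2M)}$ and
$\Lambda(y)=y^M/(1+y^{2M})$. We define
\begin{align}
F(\kk;\psi)&=\frac2M\sum_{l=1}^M(-1)^l\gamma(\kk\omega_l;\psi),\label{F}\\
E_s(\psi)&=c_s\int_1^\infty\big[F(\kk;\psi)+F(\kk;\psi^\sharp)\big]
\kk^{2s-1}d\kk,\label{E}
\end{align}
where $c_s^{-1}=4^s\int_0^\infty\Lambda(\kk)\kk^{2s-1}d\kk$. The integrand in
\eqref{E} is conserved for each $\kk$. We show in Section \ref{SEC:3} that $E_s$
is finite on trigonometric polynomials, and that its quadratic part is
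$\|\psi\|_{H^s}^2$ up to lower order terms.

\subsection{Generalized Gibbs measures}

Let $\beta>0$, $\Z_\ell=\frac{2\pi}\ell\Z$, and $e_n(x)=e^{inx}$. We denote by
$\mu=\mu_{s,\beta}$ the law of
\begin{equation}\label{gauss}
\sum_{n\in\Z_\ell}\frac{\zeta_n}{\sqrt\beta\,\jb n^s}\,e_n,
\end{equation}
where the $\zeta_n\in\C^2$ are independent with density
$\pi^{-2}e^{-|\zeta|^2}$. Then $\mu(X)=1$. With $\PP_m$ the projector onto the
frequencies $|n|\le m$, we set
\[
R_m(\psi)=\beta\big(E_s(\PP_m\psi)-\|\PP_m\psi\|_{H^s}^2\big).
\]
We call a set $\mathcal S\subset X$ \emph{non-concentrating} if
\[
\lim_{h\to0}\ \sup_{\psi\in\mathcal S}\ \sup_{x}\int_{x-h}^{x+h}|\psi(y)|^2dy=0 .
\]
Such a set is bounded in $L^2$. Every ball of $X$ is non-concentrating.

\begin{theorem}[construction]\label{THM:1}
Let $s>\frac12$ and $\beta>0$. Then $R_m$ converges in $\mu$-probability to an
almost surely finite limit $R$. Moreover,
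$\mathbf 1_{\mathcal S}e^{|R|}\in L^p(\mu)$ for every finite $p\ge1$ and every
non-concentrating Borel set $\mathcal S\subset X$.
\end{theorem}

Hence $d\nu=e^{-R}d\mu$ is a $\sigma$-finite measure equivalent to $\mu$. It
gives a meaning to $e^{-\beta E_s(\psi)}d\psi$.

\subsection{Dynamical problem}

The following is our main result.

\begin{theorem}[invariance]\label{THM:2}
Let $s>\frac12$ and $\beta>0$.

\noindent{\rm(i)} The measure $\nu$ is invariant under the flow of \eqref{MTM}.

\noindent{\rm(ii)} The flow has an invariant probability measure
$d\rho_{s,\beta}=f\,d\mu_{s,\beta}$ such that $f>0$ almost everywhere and
$f\in L^p(\mu_{s,\beta})$ for every finite $p\ge1$.
\end{theorem}

Since $f$ is positive, invariance gives information on almost every Gaussian
initial datum, however large its charge.

\begin{corollary}\label{COR}
The measure $\mu$ is quasi-invariant, and
$d(\Phi_t)_*\mu/d\mu=\exp(R\circ\Phi_{-t}-R)$. For $\mu$-almost every $\psi$, we
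have
\[
\liminf_{t\to\infty}\|\Phi_t\psi-\psi\|_X=0
\qquad\text{and}\qquad
\sup_{t\in\R}\frac{\|\Phi_t\psi\|_X}{\sqrt{\log(2+|t|)}}<\infty .
\]
\end{corollary}

Let us describe the proof. The alternating sum \eqref{F} removes the leading
terms in the large-$z$ expansion of $\gamma$, at all degrees in $\psi$
simultaneously. As a result, $F(\kk;\psi)$ behaves like the charge at
frequencies of size $\kk$. The quartic part of $E_s$ is still logarithmically
divergent by power counting. It is odd under $\psi\mapsto\psi^c$, and this
cancels the divergence (Lemma \ref{LEM:Z}).

The other difficulty is the criticality of the charge. The nonlinear part of
$E_s$ is a perturbation of the quadratic part only if short intervals carry
little charge, which a large $L^2$-cutoff does not ensure. We show, by a
rotation number argument, that every orbit is non-concentrating (Proposition
\ref{PROP:NC}). This provides invariant cutoffs that exhaust the phase space.

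\begin{remark}
The series \eqref{gauss} belongs to $L^2$ almost surely if and only if
$s>\frac12$. By the law of large numbers, the measures $\mu_{s,\beta}$, and
hence the measures $\rho_{s,\beta}$, are pairwise singular. Our argument relies
on integrability and does not apply to the Hartree model of \cite{dSM}.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Fractional energies obtained by
integration in the spectral parameter are due to Killip, Vi\c{s}an, and Zhang
\cite{KVZ} and Koch and Tataru \cite{KT}, and were used to build measures in
\cite{CF}. In Section \ref{SEC:5}, we evaluate the interaction at a Gaussian
sample plus a Cameron--Martin shift and interpolate against the $L^2$-norm, as
Chapouto, Li, and Oh do in \cite[Section 5]{CLO}. In place of the variational
formula used there, we use Gaussian isoperimetry in the manner of \cite{FO}. The
reduction of invariance to asymptotic conservation at time zero is due to
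Tzvetkov and Visciglia \cite{TV}. The relation between Floquet exponents and
rotation numbers goes back to Johnson and Moser \cite{JM}. The large-mass
problem for DNLS, whose spectral problem is closely related to \eqref{Lax}, was
treated in \cite{BP1,HKV} on the line and in \cite{BP2} on the circle. We do not
use those results.
\end{remark}

\subsection{Organization of the paper}

Section \ref{SEC:2} collects notation and standard tools. Section \ref{SEC:3}
analyzes the conservation laws, and Section \ref{SEC:4} rules out concentration
of the charge. We prove Theorem \ref{THM:1} in Section \ref{SEC:5}, asymptotic
conservation in Section \ref{SEC:6}, and Theorem \ref{THM:2} and Corollary
\ref{COR} in Section \ref{SEC:7}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notations and function spaces}

Integrals and norms over $\T$ use the normalized measure, so that
$\|f\|_{L^2}^2=\sum|f_n|^2$ for $f=\sum f_ne_n$. Integrals over intervals of
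$\R$ use Lebesgue measure. Constants may depend on $s,\beta,\ell,M$, and $X$. We
set
\begin{equation}\label{par}
b=\min\Big(\frac14,\frac{2s-1}8\Big),\qquad \delta=\frac b{16},\qquad
\sigma=s-\frac12-\delta .
\end{equation}
Then $1+4b<2s$, $b<s/4$, and $\sigma>\max(b,s-1)$. Increasing $\alpha$ and $r$
replaces $X$ by a smaller invariant space of full measure with a stronger norm.
We may therefore assume that $\alpha-\frac1r>\sigma$, so that $X$ embeds in the
H\"older--Zygmund space $C^\sigma$.

Let $\mathcal T_N$ be the space of $\C^2$-valued trigonometric polynomials with
frequencies $|n|\le N$. Fix a smooth even function $\chi:\R\to[0,1]$, supported
in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $N>0$, let $S_N$ be
the multiplier $\chi(n/N)$. These operators are uniformly bounded in all the
translation-invariant norms used below, and
$\|(1-S_N)f\|_{L^\infty}\les N^{-\sigma}\|f\|_{C^\sigma}$.

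For $\kk\ge1$ and $I_x=[x-\kk^{-1},x+\kk^{-1}]$, we define the local norms
\[
\|f\|_{p,p',\kk}=\kk^{1/p}\big\|\,\|f\|_{L^{p'}(I_x)}\big\|_{L^p_x(\T)},
\qquad \|f\|_{p,\kk}=\|f\|_{p,2,\kk},
\]
where $1\le p,p'\le\infty$ are unrelated exponents. They obey H\"older's
inequality in both exponents. The norm $\|f\|_{\infty,\kk}$ is non-increasing in
$\kk$, and $\mathcal S$ is non-concentrating exactly when
$\sup_{\mathcal S}\|\psi\|_{\infty,\kk}\to0$ as $\kk\to\infty$.

\begin{lemma}\label{LEM:loc}
We have
\begin{equation}\label{loc1}
\|f\|_{2,\kk}=\sqrt2\|f\|_{L^2},\qquad
\|f\|_{\infty,\kk}\les\kk^{-1/2}\|f\|_{L^\infty},\qquad
\|f\|_{4,\kk}\les\kk^{-b}\|f\|_{H^b}.
\end{equation}
For $N\ge1$, $f\in\mathcal T_N$, and $2\le p\le\infty$, we have
\begin{equation}\label{loc2}
\|f\|_{L^p}\les N^{\frac12-\frac1p}\|f\|_{p,N}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are immediate. Minkowski's and Sobolev's inequalities give
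$\|f\|_{4,\kk}\les\kk^{-1/4}\|f\|_{L^4}\les\kk^{-1/4}\|f\|_{H^{1/4}}$. We also
have $\|f\|_{4,\kk}^2\le\|f\|_{2,\kk}\|f\|_{\infty,\kk}\les\|f\|_{L^2}^2$.
Applying these bounds to $\PP_\kk f$ and $(1-\PP_\kk)f$, respectively, gives the
third claim. For \eqref{loc2}, write $f=S_{2N}f$, bound the kernel by
$CN\jb{Ny}^{-2}$, and apply the Cauchy--Schwarz inequality on intervals of
length $N^{-1}$.
\end{proof}

\subsection{Well-posedness and truncated dynamics}

With $\mathcal N(\psi)=(|v|^2u,|u|^2v)$, we write \eqref{MTM} as
$\partial_t\psi=\mathcal A\psi+i\mathcal N(\psi)$, where $\mathcal A$ is linear.
Let $\Phi^m_t$ be the flow on $\mathcal T_m$ of
\[
\partial_t\psi=\mathcal A\psi+i\PP_m\mathcal N(\psi).
\]
This finite-dimensional Hamiltonian system conserves the charge. It is therefore
global, and it preserves Lebesgue measure.

\begin{lemma}\label{LEM:GWP}
Equation \eqref{MTM} defines a continuous flow $\Phi_t$ on $X$, which preserves
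smoothness and maps bounded sets to bounded sets. If $\|\psi\|_X\le A$ with
$A\ge1$, then $\|\Phi_t\psi\|_X\les A$ for $|t|\le cA^{-2}$. Moreover,
$\Phi_t^m\PP_m\psi\to\Phi_t\psi$ in $X$, uniformly for $(t,\psi)$ in compact
subsets of $\R\times X$.
\end{lemma}

\begin{proof}
The operator $\mathcal A$ is a bounded perturbation of a generator of
translations, so it generates a strongly continuous group on $X$. The fractional
Leibniz rule $\|fg\|_X\les\|f\|_{L^\infty}\|g\|_X+\|f\|_X\|g\|_{L^\infty}$ and a
contraction argument give the local theory. Along the respective characteristics
we have $|\frac d{dt}|u||\le|v|$ and $|\frac d{dt}|v||\le|u|$, and hence
$\|\psi(t)\|_{L^\infty}\les e^{|t|}\|\psi(0)\|_{L^\infty}$ as in \cite{De}.
Since $\|\mathcal N(\psi)\|_X\les\|\psi\|_{L^\infty}^2\|\psi\|_X$, Gronwall's
inequality gives global bounds in $X$, and likewise in higher Sobolev spaces.

By the M.~Riesz theorem, the $\PP_m$ are uniformly bounded on $X$. Hence they
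converge to the identity uniformly on compact sets. For $\psi(t)=\Phi_t\psi$ and
$\psi^m(t)=\Phi^m_t\PP_m\psi$, we have
\[
\psi^m(t)-\psi(t)=(\PP_m-1)\psi(t)
+i\int_0^te^{(t-t')\mathcal A}\PP_m\big[\mathcal N(\psi^m)-\mathcal N(\psi)\big](t')\,dt'.
\]
The last claim follows from Gronwall's inequality and a continuity argument.
\end{proof}

\subsection{Tools from Gaussian analysis}

The measure $\mu_m=(\PP_m)_*\mu$ on $\mathcal T_m$ has density proportional to
$\exp(-\beta\|\psi\|_{H^s}^2)$. The Gaussian isoperimetric inequality \cite{Bor}
implies that, for a Borel set $\mathcal G\subset\mathcal T_m$ with
$\mu_m(\mathcal G)\ge\frac12$ and $t\ge0$,
\begin{equation}\label{iso}
\mu_m\big(\mathcal G+\{\Theta\in\mathcal T_m:\|\Theta\|_{H^s}\le t\}\big)
\ge1-e^{-\beta t^2}.
\end{equation}
We also use Fernique's theorem: $\mu(\|\psi\|_X>A)\les e^{-cA^2}$.

\section{Conservation laws}\label{SEC:3}

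\subsection{Riccati equation and symmetries}

Let $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
\mathsf L_+=\frac i2(z-|v|^2)\sigma_3-i\lambda\begin{pmatrix}0&\bar v\\v&0\end{pmatrix},
\qquad
\mathsf L_-=\frac i2(z^{-1}-|u|^2)\sigma_3-\frac i\lambda\begin{pmatrix}0&\bar u\\u&0\end{pmatrix}.
\]
Then $\mathsf L=\frac12(\mathsf L_+-\mathsf L_-)$. Comparing powers of
$\lambda$, one checks that smooth solutions of \eqref{MTM} satisfy the zero
curvature equation \cite{KM}
\[
(\partial_t-\partial_x)\mathsf L_+-(\partial_t+\partial_x)\mathsf L_-
+[\mathsf L_+,\mathsf L_-]=0 .
\]
The monodromy matrix therefore evolves by conjugation. It is continuous in
$(z,\psi)\in(\C\setminus\{0\})\times L^2$, up to the choice of $\lambda$. By
density, $\Delta$ and $\gamma$ are conserved by $\Phi_t$ on $X$. By Gronwall's
inequality, $\gamma$ is bounded when $z$ lies in a compact subset of
$\C\setminus\{0\}$ and $\psi$ in a ball of $L^2$.

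Let $D=-i\partial_x$. In terms of $w=-\varphi_2/\varphi_1$, the system
\eqref{Lax} becomes
\begin{equation}\label{Ric}
(D+k)w=a-qw-a^*w^2,\qquad
\varphi_1'=i\Big(\frac{k+q}2+a^*w\Big)\varphi_1 .
\end{equation}
A periodic solution $w$ thus yields a Floquet multiplier $e^{i\ell\theta}$,
where
\begin{equation}\label{theta}
\theta=\frac k2+\int_\T\Big(\frac q2+a^*w\Big)dx,\qquad
\Delta=2\cos\ell\theta,\qquad \gamma=|\Im\theta| .
\end{equation}
For non-real $z$, the number $\Im k$ has the sign of $\Im z$, and
$G=(D+k)^{-1}$ is bounded on $L^\infty$. We define $w_1=Ga$ and, for $j\ge1$,
\begin{equation}\label{rec}
w_{2j+1}=-G\Big(qw_{2j-1}+a^*\sum_{i=1}^jw_{2i-1}w_{2j-2i+1}\Big),\qquad
g_{2j}(z;\psi)=\int_\T a^*w_{2j-1}dx .
\end{equation}
Both $w_{2j-1}$ and $g_{2j}$ are sums of at most $C^j$ terms, and $g_{2j}$ is
homogeneous of degree $2j$ in $\psi$. For $\psi$ small in $L^\infty$, the series
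$\sum w_{2j-1}$ converges uniformly and solves \eqref{Ric}.

\begin{lemma}\label{LEM:sym}
Let $\psi$ be smooth and $z$ non-real. Then $g_{2j}(z;\psi)$ is unchanged when
$\psi$ is translated or multiplied by a constant phase, and
\begin{equation}\label{sym}
g_{2j}(\bar z;\psi)=\overline{g_{2j}(z;\psi)},\qquad
g_{2j}(-\bar z;\psi^c)=(-1)^{j-1}\overline{g_{2j}(z;\psi)} .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{rec}. For $z>0$ the monodromy matrix lies
in $SU(2)$, so $\Delta$ is real there, and $\Delta(\bar z)=\overline{\Delta(z)}$
for all $z$. Apply \eqref{theta} to $t\psi$ with $t$ real and small. The cosine
is injective near the non-real point $\ell\bar k/2$, so
$\theta(\bar z)=\overline{\theta(z)}$. Comparing powers of $t$ gives the first
identity.

Replacing $(\lambda,\psi)$ by $(i\bar\lambda,\psi^c)$ replaces $(k,q,a,a^*)$ by
$(-\bar k,q,-i\bar a,-i\overline{a^*})$. By induction in \eqref{rec}, $w_{2j-1}$
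is then replaced by $(-1)^{j-1}i\,\overline{w_{2j-1}}$. This gives the second
identity.
\end{proof}

The numbers $\omega_1,\dots,\omega_{2M}$ are the roots of $\omega^{2M}=-1$, and
$\omega_l^M=i(-1)^{l-1}$. By the first identity in \eqref{sym},
\begin{equation}\label{F2j}
F_{2j}(\kk;\psi):=\frac2M\sum_{l=1}^M(-1)^l\Im g_{2j}(\kk\omega_l;\psi)
=\frac1M\sum_{l=1}^{2M}\omega_l^Mg_{2j}(\kk\omega_l;\psi).
\end{equation}
Since $-\bar\omega_l=\omega_{M+1-l}$ and $M$ is even, the second identity gives
\begin{equation}\label{odd}
F_4(\kk;\psi^c)=-F_4(\kk;\psi).
\end{equation}
We also note that, for $d\in\Z$,
\begin{equation}\label{roots}
\sum_{l=1}^{2M}\omega_l^{M-d}=
\begin{cases}
2M(-1)^{d'}&\text{if }d=(2d'+1)M,\ d'\in\Z,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Multilinear estimates}

We write $g_{2j}(z;f_1,\dots,f_{2j})$ and $F_{2j}(\kk;f_1,\dots,f_{2j})$ for the
associated symmetric $\R$-multilinear forms. On inputs with single frequencies
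$n_1,\dots,n_{2j}$, they vanish unless $\pm n_1\pm\dots\pm n_{2j}=0$ for some
choice of signs.

\begin{lemma}\label{LEM:multi}
{\rm(i)} There is $\eps_*>0$ such that
$F(\kk;\psi)=\sum_{j\ge1}F_{2j}(\kk;\psi)$ whenever $\kk\ge1$ and $\psi$ is
smooth with $\|\psi\|_{\infty,\kk}\le2\eps_*$.

\noindent{\rm(ii)} Let $\kk,N\ge1$, $K=\min(N,\kk)$, $f_i\in\mathcal T_N$, and
$2\le p_i\le\infty$ with $\sum1/p_i=1$. Then
\begin{equation}\label{multi}
|F_{2j}(\kk;f_1,\dots,f_{2j})|
\le C^j\Big(\frac K\kk\Big)^M\prod_{i=1}^{2j}\|f_i\|_{p_i,K}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $z=\kk\omega_l$ with $1\le l\le M$. Then $\Im k\ge c\kk$ and
$Gh(x)=-i\int_0^\infty e^{iky}h(x+y)dy$. Cutting the integral into intervals of
length $\kk^{-1}$, we find
\begin{equation}\label{G}
\|Gh\|_{p,\infty,\kk}\les\|h\|_{p,1,\kk},\qquad1\le p\le\infty .
\end{equation}
Since $|a|+|a^*|\les\kk^{1/2}|\psi|$, we also have
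\begin{equation}\label{a}
\|a\|_{p,1,\kk}+\|a^*\|_{p,1,\kk}\les\|\psi\|_{p,\kk}.
\end{equation}
The bilinear form of $q$ satisfies
$\|q(f_1,f_2)\|_{p,1,\kk}\les\|f_1\|_{p_1,\kk}\|f_2\|_{p_2,\kk}$ for
$\frac1p=\frac1{p_1}+\frac1{p_2}$. Induction in \eqref{rec} now gives
\[
\|w_{2j-1}(f_1,\dots,f_{2j-1})\|_{p,\infty,\kk}\le C^j\prod_i\|f_i\|_{p_i,\kk},
\qquad \frac1p=\sum_{i=1}^{2j-1}\frac1{p_i}\le1 .
\]
As $\|h\|_{1,1,\kk}=2\|h\|_{L^1}$, we obtain, with no condition on the
frequencies,
\begin{equation}\label{basic}
|g_{2j}(z;f_1,\dots,f_{2j})|\le C^j\prod_i\|f_i\|_{p_i,\kk},
\qquad\sum_{i=1}^{2j}\frac1{p_i}=1 .
\end{equation}
If $\|\psi\|_{\infty,\kk}\le2\eps_*$ with $\eps_*$ small, then $\sum w_{2j-1}$
converges uniformly, and
$\sum|g_{2j}|\les\|\psi\|_{2,\kk}^2\les\kk\eps_*^2$ is less than $\frac12\Im k$.
By \eqref{theta}, $\gamma=\frac12\Im k+\sum\Im g_{2j}$. The term $\frac12\Im k$
drops out of \eqref{F} by \eqref{roots} with $d=\pm1$.

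(ii) Put $\varrho=10jN$. For $\kk\le N$, the claim is \eqref{basic}. For
$N\le\kk\le\varrho$, it follows from \eqref{basic} and
$\|f\|_{p,\kk}\le(\kk/N)^{1/p}\|f\|_{p,N}$, since powers of $j$ can be absorbed
in $C^j$.

Let $\kk\ge\varrho$. The form $g_{2j}(z;f_1,\dots,f_{2j})$ is rational in $z$,
and $G$ acts in it only on frequencies of size at most $2jN$. For
$|z|\ge\varrho$, we have $|k|\ge\max(4jN,|z|/4)$. By Bernstein's inequality and
a Neumann series, $G$ has norm $O(|z|^{-1})$ on such functions in every $L^p$.
Induction in \eqref{rec} and \eqref{loc2} give
\[
|g_{2j}(z;f_1,\dots,f_{2j})|\le C^j|z|^{1-j}\prod_i\|f_i\|_{L^{p_i}}
\le C^j\prod_i\|f_i\|_{p_i,N},\qquad|z|\ge\varrho .
\]
The last expression in \eqref{F2j} is therefore a bounded holomorphic function
of complex $\kk$ in $|\kk|\ge\varrho$. By \eqref{roots}, it vanishes to order
$M$ at infinity. The Schwarz lemma gains the factor
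$(\varrho/\kk)^M=(10j)^M(N/\kk)^M$.
\end{proof}

Below, we decrease $\eps_*$ finitely many times so that series of the form
$\sum C^j\eps_*^{2j}$ converge.

\subsection{Structure of the conservation laws}

We first compute the quadratic part. From \eqref{rec},
\begin{equation}\label{g2}
g_2(z;\psi)=\sum_n\frac{z|v_n|^2-2\Re(u_n\bar v_n)+z^{-1}|u_n|^2}{4(n+k)}
=\frac12\|v\|_{L^2}^2+\frac12\sum_{n,\pm}\frac{x_{n,\pm}}{z-x_{n,\pm}}|\psi_{n,\pm}|^2,
\end{equation}
where $x_{n,\pm}=-n\pm\jb n$ and
$\psi_{n,\pm}=(x_{n,\pm}v_n-u_n)/\jb{x_{n,\pm}}$. Since $x_{n,+}x_{n,-}=-1$, we
have $|\psi_{n,+}|^2+|\psi_{n,-}|^2=|\psi_n|^2$. Expanding $x/(z-x)$ in powers
of $x/z$ and using \eqref{roots}, we get the identity of rational functions
$\sum_{l=1}^{2M}\omega_l^Mx/(\kk\omega_l-x)=2M\Lambda(x/\kk)$. Moreover,
$x_{-n,\pm}=1/x_{n,\pm}$ and $|\psi^\sharp_{-n,\pm}|=|\psi_{n,\pm}|$. Hence
\begin{equation}\label{F2}
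F_2(\kk;\psi)+F_2(\kk;\psi^\sharp)=\sum_{n,\pm}
\Big[\Lambda\Big(\frac{x_{n,\pm}}\kk\Big)+\Lambda\Big(\frac1{\kk x_{n,\pm}}\Big)\Big]
|\psi_{n,\pm}|^2 .
\end{equation}
The bracket is positive for both signs, because $M$ is even. Its integral over
$(0,\infty)$ against $c_s\kk^{2s-1}d\kk$ equals
\[
4^{-s}\big[(\jb n+|n|)^{2s}+(\jb n-|n|)^{2s}\big]=\jb n^{2s}+O(1+\jb n^{2s-2}).
\]

Now fix $\kk_0\ge16$, and set
\[
I(\psi)=c_s\int_1^{\kk_0}\big[F(\kk;\psi)+F(\kk;\psi^\sharp)\big]\kk^{2s-1}d\kk,
\qquad
V_{2j}=c_s\int_{\kk_0}^\infty F_{2j}(\kk;\,\cdot\,)\,\kk^{2s-1}d\kk,
\]
and $V=\sum_{j\ge2}V_{2j}$. The functional $I$ is conserved, continuous on
$L^2$, and bounded on balls of $L^2$. We always estimate $V_{2j}$ by combining
\eqref{multi} with the bound
\begin{equation}\label{int}
\int_{\kk_0}^\infty\Big(\frac K\kk\Big)^{3M/4}K^{-\eta}\kk^{2s-1}d\kk
\les N^{2s-\eta},\qquad K=\min(N,\kk),\quad0\le\eta\le1+4b,
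\end{equation}
which holds uniformly in $N\ge\kk_0$. In particular, let $\psi$ be a
trigonometric polynomial with $\|\psi\|_{\infty,\kk_0}\le\eps_*$. Then the
series and integrals defining $V(\psi)$ converge absolutely, and
\begin{equation}\label{struct}
\beta\big(E_s(\psi)-\|\psi\|_{H^s}^2\big)=\beta I(\psi)+R^0(\psi),\qquad
R^0(\psi)=\beta\big(Q(\psi)+V(\psi)+V(\psi^\sharp)\big),
\end{equation}
where
\begin{equation}\label{Q}
Q(\psi)=\sum_{n,\pm}d_{n,\pm}|\psi_{n,\pm}|^2,\qquad
|d_{n,\pm}|\les_{\kk_0}1+\jb n^{2s-2}.
\end{equation}
Since $\kk_0$ may be taken arbitrarily large, $E_s$ is finite on all
trigonometric polynomials.

\section{Non-concentration of the charge}\label{SEC:4}

In this section, we prove the following statement.

\begin{proposition}\label{PROP:NC}
For every $\psi\in X$, the set $\{|\Phi_t\psi|^2:t\in\R\}$ is relatively compact
in $L^1(\T)$. In particular, the orbit of $\psi$ is non-concentrating.
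\end{proposition}

The discriminant $\Delta$ is weakly continuous, but it determines $\theta$ only
up to sign and modulo $\Z_\ell$. We select a branch of $\theta$ which is
conserved, passes to weak limits, and determines the charge.

\subsection{A branch of the Floquet exponent}

In this subsection, $\psi\in L^2$, and $q$ in \eqref{Lax} is an
\emph{arbitrary} real function in $L^1(\T)$. We take $\frac\pi2\le\arg z\le\pi$
and $\arg\lambda=\frac12\arg z$.

\begin{definition}
The triple $(z,\psi,q)$ is \emph{regular} if, up to scalar multiples,
\eqref{Lax} has exactly one non-zero solution such that
$|\varphi_2|\le|\varphi_1|$ everywhere and $\varphi(\cdot+\ell)=\tau\varphi$ for
some $|\tau|\le1$. In this case, we define $\theta(z,\psi,q)$ by \eqref{theta}
with $w=-\varphi_2/\varphi_1$. Thus $\tau=e^{i\ell\theta}$.
\end{definition}

\begin{lemma}\label{LEM:Fl}
{\rm(i)} Suppose that $z_i\to z$, $\psi_i\to\psi$ weakly in $L^2$, and
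$q_i\to q$ in $L^1$. Then the discriminants converge. If all the triples and
their limit are regular, then the values of $\theta$ converge.

\noindent{\rm(ii)} If $z<0$ and $\Delta(z)\ne\pm2$, then $(z,\psi,q)$ is regular.

\noindent{\rm(iii)} There is $\kk_1=\kk_1(\psi)$ such that $(z,\psi,q)$ is
regular, with $|\tau|<1$, for all $z$ in
$\Omega=\{|z|>\kk_1,\ \frac\pi2\le\arg z<\pi\}$.

\noindent{\rm(iv)} If $q$ is constant, then
$2\theta(i\kk,\psi,q)-k\to q+\|v\|_{L^2}^2$ as $\kk\to\infty$.
\end{lemma}

\begin{proof}
(i) The coefficients are uniformly integrable. The fundamental matrices are
therefore bounded and equicontinuous on $[0,\ell]$. Any uniform limit solves the
limiting integral equation, so they converge uniformly. Normalize the selected
solutions by $|\varphi(0)|=1$. Every subsequential limit satisfies the
conditions in the definition. By uniqueness, $w_i\to w$ uniformly, and we may
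pass to the limit in \eqref{theta}.

(ii) For a solution of \eqref{Lax}, the function
$J=|\varphi_1|^2-|\varphi_2|^2$ satisfies
\begin{equation}\label{J}
J'=-(\Im k)|\varphi|^2+2\Im\big((a^*+\bar a)\varphi_2\bar\varphi_1\big),\qquad
a^*+\bar a=(\Re\lambda)\bar v-(\Re\lambda^{-1})\bar u .
\end{equation}
For $z<0$ we get $J'=0$, so the monodromy matrix preserves the Hermitian form
$J$. Its eigenvalues $\tau,\tau^{-1}$ are distinct. If $|\tau|<1$, then the
corresponding solution has $J=0$, and the other one is excluded. If $|\tau|=1$,
then the two eigenvectors are $J$-orthogonal, because $\tau^2\ne1$. As $J$ has
signature $(1,1)$, it is positive on one of them and negative on the other.

(iii) Let $z=\kk e^{i\vartheta}$ with $\kk\ge1$ and
$\frac\pi2\le\vartheta<\pi$. Then
$\Im k\ge2^{-1/2}\kk\cos\frac\vartheta2$ and
$|a^*+\bar a|\le(2\kk)^{1/2}|\psi|\cos\frac\vartheta2$. Hence
\[
J'\le-\cos\tfrac\vartheta2\,\big(2^{-1/2}\kk-(2\kk)^{1/2}|\psi|\big)|\varphi|^2 .
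\]
For $\varphi\ne0$, we also have $|(\log|\varphi|)'|\les\kk+\kk^{1/2}|\psi|$.
Consider an interval of length between $\kk^{-1}$ and $2\kk^{-1}$. The integral
of $\kk^{1/2}|\psi|$ over it is at most $\sqrt2\|\psi\|_{\infty,\kk}$, which
tends to $0$ as $\kk\to\infty$. Thus $|\varphi|$ varies by a bounded factor on
the interval, and the integral of $J'$ over it is negative once $\kk$ is large,
independently of $\vartheta$. Dividing a period into such intervals, we obtain
$J(x+\ell)<J(x)$ for all $x$. For a solution with multiplier $\tau$, this reads
$(|\tau|^2-1)J(x)<0$. Hence no multiplier has modulus one, and the solution with
$|\tau|<1$ has $J>0$ everywhere.

(iv) The operator $\widetilde G=(D+k+q)^{-1}$ satisfies \eqref{G} at $z=i\kk$,
and $w=\widetilde Ga-\widetilde G(a^*w^2)$. Since $|w|\le1$, \eqref{G} and
\eqref{a} give $\|w\|_{4,\infty,\kk}\les\|\psi\|_{4,\kk}$, and then
\[
\Big|\int_\T a^*\widetilde G(a^*w^2)dx\Big|\les\|\psi\|_{4,\kk}^4
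\les\|\psi\|_{L^2}^2\|\psi\|_{\infty,\kk}^2\longrightarrow0 .
\]
The remaining term $\int_\T a^*\widetilde Ga\,dx$ is the first sum in \eqref{g2}
with $k+q$ in place of $k$. Since $|n+k+q|\ge\kk/2$, it tends to
$\frac12\|v\|_{L^2}^2$ by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:NC}}

Write $\psi(t)=\Phi_t\psi$, and let $q(t)$ be as in \eqref{coef}. Let $t_0=0$,
and let $(t_i)_{i\ge1}$ be any sequence of times. Denote by $q_i$ the mean of
$q(t_i)$, by $\phi_i$ a periodic real primitive of $q(t_i)-q_i$, and set
$\psi_i=(u_i,v_i)=\exp(\sqrt{-1}\,\phi_i)\psi(t_i)$. The periodic change of
unknown $\varphi\mapsto\exp(-\frac{\sqrt{-1}}2\phi_i\sigma_3)\varphi$ takes the
system for $(\psi(t_i),q(t_i))$ to the system for $(\psi_i,q_i)$. It preserves
$\Delta$, regularity, and $\theta$. By conservation of the charge,
\begin{equation}\label{charge}
q_i+\|v_i\|_{L^2}^2=\tfrac12\|\psi\|_{L^2}^2,\qquad i\ge0 .
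\end{equation}

After passing to a subsequence, $q_i\to q_\infty$ and $\psi_i\to\psi_\infty$
weakly in $L^2$. By Lemma \ref{LEM:Fl}(i), all the pairs $(\psi_i,q_i)$,
$0\le i\le\infty$, have the same discriminant $\Delta$. We write $\theta_i$ for
their exponents. Choose $\kk_1$ so that Lemma \ref{LEM:Fl}(iii) applies to both
$\psi_0$ and $\psi_\infty$. The analytic function $\Delta$ omits the values
$\pm2$ on $\Omega$, so there is $z_0<-\kk_1$ with $\Delta(z_0)\ne\pm2$.

By Lemma \ref{LEM:Fl}(i) and (ii), $\theta(z_0,\psi(t),q(t))$ is continuous in
$t$. It takes values in the discrete set
$\{\theta:2\cos\ell\theta=\Delta(z_0)\}$, and is therefore constant. Hence
$\theta_i(z_0)=\theta_0(z_0)$, and in the limit
$\theta_\infty(z_0)=\theta_0(z_0)$. On $\Omega$, both $e^{i\ell\theta_\infty}$
and $e^{i\ell\theta_0}$ equal the root of $\tau^2-\Delta\tau+1$ in the open unit
disc, so $\theta_\infty-\theta_0\in\Z_\ell$. This difference is continuous on
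the connected set $\Omega\cup\{z_0\}$, and thus vanishes there.

Lemma \ref{LEM:Fl}(iv) now shows that \eqref{charge} also holds for $i=\infty$.
Therefore $\|v_i\|_{L^2}\to\|v_\infty\|_{L^2}$, so $v_i\to v_\infty$ strongly,
and $|v(t_i)|^2=|v_i|^2$ converges in $L^1$. The same argument for $\psi^\sharp$
treats $|u|^2$. Finally, relatively compact subsets of $L^1$ are uniformly
integrable. \qed

\section{Generalized Gibbs measures}\label{SEC:5}

\subsection{Uniform integrability of the densities}

For $A\ge1$, $\kk_0\ge16$, and $0<\eps\le\eps_*$, let
\[
\mathcal D=\mathcal D(A,\kk_0,\eps)
=\big\{\psi:\|\psi\|_{L^2}<A,\ \|\psi\|_{\infty,\kk_0}<\eps\big\}.
\]
This set is open in $L^2$. The main estimate of this section concerns the
functional $R^0$ in \eqref{struct}.

\begin{proposition}\label{PROP:UI}
For each finite $p\ge1$, there is $\eps_p\in(0,\eps_*]$ such that, for all
$A\ge1$ and $\kk_0\ge16$,
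\[
\sup_m\int_{\mathcal D(A,\kk_0,\eps_p)}e^{p|R^0|}d\mu_m<\infty .
\]
\end{proposition}

In the following, $N$ runs over the numbers $2^i\kk_0$, $i\ge1$. We put
$A_N=S_N-S_{N/2}$, and let $B_{N,j}$ stand for either of the operators
$S_N-S_{N/(8j)}$ and $S_{N/2}-S_{N/(8j)}$. Given $Y$, consider the bilinear form
\begin{equation}\label{form}
(f,g)\longmapsto V_4(A_NY,B_{N,2}Y,f,g)\qquad\text{on }\mathcal T_L,\quad L=N^{1/4}.
\end{equation}
Let $Z_N(Y)$ be the sum of its norms with respect to $L^2$, over the two choices
of $B_{N,2}$. Given $\Theta$, we set
\[
c_N(\Theta)^2=\sum_{|n|\le N}\frac{|n|^2}{N^2}\jb n^{2s}|\Theta_n|^2,
\qquad\text{so that}\qquad \sum_Nc_N(\Theta)^2\les\|\Theta\|_{H^s}^2 .
\]
We need one deterministic and one probabilistic lemma.

\begin{lemma}\label{LEM:det}
Let $Y,\Theta$ be trigonometric polynomials with
$\psi=Y+\Theta\in\mathcal D(A,\kk_0,\eps)$. Then
$|V(S_{\kk_0}\psi)|\les\kk_0^{2s}A^2$, and
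\begin{align*}
|V(S_N\psi)-V(S_{N/2}\psi)|&\les\eps^2c_N(\Theta)^2+A^2Z_N(Y)\\
&\quad+AN^{-b/8}(1+\|Y\|_{C^\sigma})^2
\Big(c_N(\Theta)\|\psi\|_{H^b}^2+(1+\|\psi\|_{H^b})^4\Big).
\end{align*}
The implicit constants are independent of $A$, $\kk_0$, and $\eps$.
\end{lemma}

\begin{lemma}\label{LEM:Z}
We have $\int Z_N\,d\mu_m\les N^{-3b/4}$, uniformly in $m$.
\end{lemma}

We first deduce Proposition \ref{PROP:UI} and Theorem \ref{THM:1} from these
lemmas.

\begin{proof}[Proof of Proposition \ref{PROP:UI}]
The measure $\mu_m$ is invariant under $Y\mapsto Y^\sharp$. By Lemma
\ref{LEM:Z} and $\|\PP_m\psi\|_{C^\sigma}\les\|\psi\|_X$, there is $B$,
independent of $m$, such that
\[
\mathcal G=\Big\{Y\in\mathcal T_m:\|Y\|_{C^\sigma}
+\sum_N\big(Z_N(Y)+Z_N(Y^\sharp)\big)\le B\Big\}
\]
has measure at least $\frac12$. Suppose that $\psi=Y+\Theta\in\mathcal D$ with
$Y\in\mathcal G$ and $\|\Theta\|_{H^s}\le t$. Then $\|\Theta\|_{L^2}\les A+B$.
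Interpolation and \eqref{Q} give
\[
\|\psi\|_{H^b}\le C_1(1+t)^{1/4},\qquad
|Q(\psi)|\le C_1(1+t)^{2\max(s-1,0)/s},
\]
where $C_1=C_1(A,B,\kk_0)$. We sum Lemma \ref{LEM:det} over $N$, for $\psi$ and
for $\psi^\sharp$. All terms other than $\eps^2c_N^2$ are of order less than two
in $t$. Hence
\[
|R^0(\psi)|\le C_0\eps^2t^2+C_2,
\]
where $C_0$ is independent of $A,B,\kk_0,\eps$, and both constants are
independent of $m$ and $t$. By \eqref{iso},
\[
\mu_m\big(\mathcal D\cap\{|R^0|>C_0\eps^2t^2+C_2\}\big)\le e^{-\beta t^2}.
\]
It suffices to choose $\eps_p$ with $pC_0\eps_p^2<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Fix a ball of $X$. By \eqref{loc1}, we can choose $A$ and $\kk_0$ so that
$\PP_m\psi\in\mathcal D(A,\kk_0,\eps_*)$ for all $m$ and all $\psi$ in the ball.
We use \eqref{struct}. The terms $I(\PP_m\psi)$ and $Q(\PP_m\psi)$ converge,
since $I$ and $Q$ are continuous on $X$. For $m\ge N_1=2^{i}\kk_0$, Lemma
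\ref{LEM:det} with $\Theta=0$ gives, on the ball,
\[
|V(\PP_m\psi)-V(S_{N_1}\psi)|\le CN_1^{-b/8}+C\sum_{N>N_1}Z_N(\PP_m\psi).
\]
By Lemma \ref{LEM:Z}, $V(\PP_m\psi)$ is Cauchy in $L^1(\mu)$ on the ball, and so
is $V(\PP_m\psi^\sharp)$. As the ball is arbitrary, $R_m$ converges in
probability.

A non-concentrating set $\mathcal S$ lies in $\mathcal D(A,\kk_0,\eps_p)$ for
suitable $A$ and $\kk_0$. If $\psi\in\mathcal S$, then $\PP_m\psi\in\mathcal D$
for large $m$. Since $I$ is bounded on $\mathcal D$, the second claim follows
from Proposition \ref{PROP:UI} and Fatou's lemma along an almost surely
convergent subsequence.
\end{proof}

\subsection{Proof of Lemma \ref{LEM:det}}

For the first claim, use \eqref{multi} and \eqref{int} with $N=\kk_0$, two
exponents equal to $2$, and the others equal to $\infty$.

The difference $V_{2j}(S_N\psi)-V_{2j}(S_{N/2}\psi)$ is a sum of $2j$ terms.
Each has one input $A_N\psi$, and its other inputs are $S_N\psi$ or
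$S_{N/2}\psi$. The frequencies of $A_N\psi$ are at least $N/4$ in size. Such a
term therefore vanishes if all the other inputs are replaced by
$S_{N/(8j)}\psi$. Making these replacements one at a time, we are left with at
most $4j^2$ terms
\begin{equation}\label{term}
V_{2j}(A_N\psi,B_{N,j}\psi,f_3,\dots,f_{2j}),\qquad
f_i\in\{S_N\psi,S_{N/2}\psi,S_{N/(8j)}\psi\}.
\end{equation}
We substitute $\psi=Y+\Theta$ in the first two inputs only. Let $T$ be $A_N$ or
$B_{N,j}$, whose symbols are supported in $\frac N{16j}\le|n|\le N$. For
$\kk_0\le K\le N$, Lemma \ref{LEM:loc} gives
\begin{gather*}
\|T\Theta\|_{2,K}\les j^{s+1}N^{-s}c_N,\qquad
\|TY\|_{\infty,K}\les j^\sigma K^{-1/2}N^{-\sigma}\|Y\|_{C^\sigma},\\
\|f_i\|_{\infty,K}\les\eps,\qquad\|f_i\|_{4,K}\les K^{-b}\|\psi\|_{H^b},
\end{gather*}
where $c_N=c_N(\Theta)$. We apply \eqref{multi} and \eqref{int}. Exponents that
are not listed equal $\infty$.

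\smallskip\noindent$\bullet$ \textbf{Case 1:} both inputs come from $\Theta$.
The exponents $(2,2)$ give the bound $C^j\eps^{2j-2}c_N^2$.

\smallskip\noindent$\bullet$ \textbf{Case 2:} exactly one input comes from
$\Theta$. We give it the exponent $2$, and give $f_3,f_4$ the exponent $4$. With
$\eta=\frac12+2b$, we obtain
\[
C^j\eps^{2j-4}N^{\delta-2b}c_N\|Y\|_{C^\sigma}\|\psi\|_{H^b}^2 .
\]

\noindent$\bullet$ \textbf{Case 3:} both inputs come from $Y$, and $j\ge3$.
We give $f_3,\dots,f_6$ the exponent $4$. With $\eta=1+4b$, we obtain
\[
C^j\eps^{2j-6}N^{2\delta-4b}\|Y\|_{C^\sigma}^2\|\psi\|_{H^b}^4 .
\]

\noindent$\bullet$ \textbf{Case 4:} both inputs come from $Y$, and $j=2$.
We split $f_3$ and $f_4$ at the frequency $L=N^{1/4}$. The contribution of
$(\PP_Lf_3,\PP_Lf_4)$ is at most $A^2Z_N(Y)$. In the other contributions, one of
the last two inputs has $L^2$-norm at most $L^{-b}\|\psi\|_{H^b}$. The exponents
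$(\infty,\infty,2,2)$ and $\eta=1$ give
\[
CN^{2\delta-b/4}A\|Y\|_{C^\sigma}^2\|\psi\|_{H^b},\qquad 2\delta-\tfrac b4=-\tfrac b8 .
\]

Summing over $j\ge2$ completes the proof. \qed

\subsection{Proof of Lemma \ref{LEM:Z}}

Let $Y$ have law $\mu_m$, and let $\mathcal Z$ be the form \eqref{form} for one
choice of $B_{N,2}$. For unit vectors $\xi_i\in\C^2$ and $|n_i|\le N$,
\eqref{multi} with the exponents $(\infty,\infty,2,2)$ gives
\begin{equation}\label{symb}
|F_4(\kk;\xi_1e_{n_1},\dots,\xi_4e_{n_4})|\les K^{-1}(K/\kk)^M .
\end{equation}
By \eqref{int}, the corresponding values of $V_4$ are $O(N^{2s-1})$.

\smallskip\noindent$\bullet$ \textbf{Step 1:} the fluctuation.
We use the real orthonormal basis of functions $\xi e_n$, where $\xi$ runs over
the standard basis of $\C^2=\R^4$. Each matrix entry of $\mathcal Z$ is a
quadratic form in independent standard real Gaussian variables. By the
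constraint on the frequencies, it has $O(N)$ non-zero coefficients. Each
coefficient is $O(N^{2s-1}N^{-2s})$, so the entry has variance $O(N^{-1})$.
There are $O(L^2)$ entries. Using the Hilbert--Schmidt norm, we obtain
\begin{equation}\label{fluct}
\E\|\mathcal Z-\E\mathcal Z\|\les LN^{-1/2}=N^{-1/4}.
\end{equation}

\noindent$\bullet$ \textbf{Step 2:} the mean.
By Lemma \ref{LEM:sym}, the symmetric form $\E\mathcal Z$ is invariant under
translations and constant phases. Given two distinct frequencies, a combination
of these operations fixes one mode and reverses the sign of the other. Hence
$\E\mathcal Z$ does not couple distinct frequencies. It suffices to consider
$|n'|\le L$ and $|\xi|=1$, for which
\begin{equation}\label{mean}
\E\mathcal Z(\xi e_{n'},\xi e_{n'})
=\sum_{N/4\le|n|\le N}\pi_n\int_{\kk_0}^\infty h_\kk(n,n';\xi)\,\kk^{2s-1}d\kk .
\end{equation}
Here $\pi_n=\pi_{-n}=O(N^{-2s})$, and
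\[
h_\kk(n,n';\xi)=\E F_4(\kk;\zeta e_n,\zeta e_n,\xi e_{n'},\xi e_{n'}),
\]
with $\zeta$ distributed as in \eqref{gauss}. Note that $|n'|<|n|$, since
$N\ge32$. We claim that
\begin{equation}\label{cancel}
|h_\kk(n,n';\xi)+h_\kk(-n,n';\xi)|\les L\kk^{-2}.
\end{equation}

To see this, we insert $\psi=\zeta e_n+\xi e_{n'}$ in
\[
g_4=-\int_\T a^*G(qGa)\,dx-\int_\T a^*G\big(a^*(Ga)^2\big)dx
\]
and keep the terms of degree two in both $\zeta$ and $\xi$. Since $n\ne n'$,
each surviving term contains exactly one component of each of
$\zeta,\bar\zeta,\xi,\bar\xi$. The list of such terms does not depend on $n$ and
$n'$. A term has either two factors $\lambda^{\pm1}$ and two resolvent symbols,
or four factors $\lambda^{\pm1}$ and three resolvent symbols. Each resolvent
symbol is $(n+k)^{-1}$ or $(n'+k)^{-1}$, and is $O(\kk^{-1})$ for
$z=\kk\omega_l$. Replacing $n'$ by $0$ therefore changes $h_\kk$ by
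$O(L\kk^{-2})$.

The terms containing a factor $\lambda^{-1}$ are $O(\kk^{-2})$. In the remaining
terms, $u$ enters only through $|u|^2$. Their sum is unchanged when $\zeta_1$
and $\xi_1$ are multiplied by a common phase, and likewise for $\zeta_2$ and
$\xi_2$. Its expectation thus depends on $\xi$ only through $|\xi_1|$ and
$|\xi_2|$. It follows that
\[
h_\kk(-n,0;\xi)=h_\kk(-n,0;\xi^c)+O(\kk^{-2}).
\]
Finally, $\zeta^c$ has the same law as $\zeta$, so \eqref{odd} gives
$h_\kk(-n,0;\xi^c)=-h_\kk(n,0;\xi)$. This proves \eqref{cancel}.

Taking the geometric mean of \eqref{cancel} and \eqref{symb} with weights $b$
and $1-b$, we bound the left-hand side of \eqref{cancel} by
$CL^bK^{-1-b}(K/\kk)^{3M/4}$. We pair $n$ with $-n$ in \eqref{mean} and use
\eqref{int}. This gives
\[
\|\E\mathcal Z\|\les N\cdot N^{-2s}\cdot L^bN^{2s-1-b}=N^{-3b/4}.
\]
Together with \eqref{fluct}, this proves the lemma. \qed

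\section{Probabilistic asymptotic conservation}\label{SEC:6}

Let $\mathcal B$ be an open ball in $X$. Choose $A$ and $\kk_0$ so that
$\mathcal B\subset\mathcal D(A,\kk_0,\eps_2)$, with $\eps_2$ as in Proposition
\ref{PROP:UI}. We put $E^0=E_s-I$. By \eqref{struct} and Lemma \ref{LEM:multi},
$E^0$ is given by a convergent power series on each set
$\mathcal B\cap\mathcal T_N$. For $\psi\in\mathcal B\cap\mathcal T_m$, we may
therefore define
\[
\dot E_m(\psi)=\frac d{dt}E^0(\Phi^m_t\psi)\Big|_{t=0}.
\]

\begin{proposition}\label{PROP:AC}
We have $\|\mathbf 1_{\mathcal B}\dot E_m\|_{L^2(\mu_m)}\to0$ as $m\to\infty$.
\end{proposition}

\begin{proof}
In this proof, $m$ is large and constants may depend on $\mathcal B$. The full
vector field $\mathcal A\psi+i\mathcal N(\psi)$ belongs to $\mathcal T_{3m}$.
For every $\kk\ge\kk_0$, the derivatives of $F(\kk;\psi)$ and
$F(\kk;\psi^\sharp)$ in its direction vanish. By \eqref{multi} we may integrate
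in $\kk$, so the same holds for $E^0$. The truncated vector field is obtained by
subtracting
\[
h=i(1-\PP_m)\mathcal N(\psi).
\]
The quadratic part of $E^0$ does not couple $h$ and $\psi$, since their
frequencies are disjoint. Thus
\[
\dot E_m(\psi)=-\sum_{j\ge2}2j\big[V_{2j}(h,\psi,\dots,\psi)
+V_{2j}(h^\sharp,\psi^\sharp,\dots,\psi^\sharp)\big].
\]

The two terms are treated in the same way. The first vanishes if every input
$\psi$ is replaced by $S_{m/(2j)}\psi$. It is therefore a sum of $2j-1$ terms,
each with one input $(1-S_{m/(2j)})\psi$, whose $L^\infty$-norm is
$O(j^\sigma m^{-\sigma})$. We apply \eqref{multi} with $N=3m$. We give the
exponent $2$ to $h$ and to one of the other $2j-2$ inputs. We estimate
$(1-S_{m/(2j)})\psi$ and one further input by the second bound in \eqref{loc1},
and the rest by $C\eps_*$. With $\eta=1$ in \eqref{int}, we obtain
\begin{equation}\label{AC1}
|\dot E_m(\psi)|\les\sum_{j\ge2}C^j\eps_*^{2j-4}m^{2s-1-\sigma}\|h\|_{L^2}
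\les m^{s-\frac12+\delta}\|h\|_{L^2},
\end{equation}
where the constant $C$ does not depend on $\mathcal B$.

To estimate $h$, we split each of the three factors in $\mathcal N(\psi)$ into
a low part $S_{\sqrt m}\psi$ and a high part $(1-S_{\sqrt m})\psi$. Three low
parts do not contribute. If exactly one factor is high, then only its
frequencies $|n|>m-2\sqrt m$ contribute. Suppose that at least two factors are
high. The contribution vanishes if $S_{m/3}$ is applied to all three factors. It
is therefore a sum of terms in which $1-S_{m/3}$ falls on one factor,
necessarily a high one. That factor is $O(m^{-\sigma})$ in $L^\infty$, and
another high factor is $O(m^{-\sigma/2})$. Altogether,
\[
\|h\|_{L^2}\les m^{-3\sigma/2}+\|(1-\PP_{m-2\sqrt m})\psi\|_{L^2}.
\]
By \eqref{gauss}, the last term is $O(m^{\frac14-s})$ in $L^2(\mu_m)$. From
\eqref{AC1} and \eqref{par}, we conclude that
\[
\|\mathbf 1_{\mathcal B}\dot E_m\|_{L^2(\mu_m)}
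\les m^{2\delta-\sigma/2}+m^{\delta-1/4}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Dynamical problem}\label{SEC:7}

\subsection{Invariance of the generalized Gibbs measures}

\begin{proof}[Proof of Theorem \ref{THM:2}\,{\rm(i)}]
Fix $t\in\R$ and a compact set $\mathcal K\subset X$. Choose an open ball
$\mathcal B$ containing the closed $1$-neighborhood of
$\bigcup_{|t'|\le|t|}\Phi_{t'}\mathcal K$, and choose $A,\kk_0$ as in Section
\ref{SEC:6}. We define
\[
d\nu^0=e^{\beta I}d\nu\quad\text{on }\mathcal B,\qquad
d\nu_m^0=e^{-R^0}d\mu_m\quad\text{on }\mathcal B\cap\mathcal T_m .
\]
The measure $\nu^0$ is finite by Theorem \ref{THM:1}. By \eqref{struct},
$R^0(\PP_m\psi)\to R-\beta I$ in probability on $\mathcal B$, and $\nu_m^0$ is a
constant multiple of $e^{-\beta E^0}d\psi$.

By Lemma \ref{LEM:GWP}, $\Phi^m_{t'}\PP_m\mathcal K\subset\mathcal B$ for
$|t'|\le|t|$ and large $m$. Liouville's theorem gives
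\[
\frac d{dt'}\nu_m^0(\Phi^m_{t'}\PP_m\mathcal K)
=-\beta\int_{\Phi^m_{t'}\PP_m\mathcal K}\dot E_m\,d\nu_m^0 .
\]
By the Cauchy--Schwarz inequality and Propositions \ref{PROP:UI} and
\ref{PROP:AC}, it follows that
\begin{equation}\label{almost}
\nu_m^0(\Phi^m_t\PP_m\mathcal K)-\nu_m^0(\PP_m\mathcal K)\longrightarrow0 .
\end{equation}

Since $\mathcal K\subset\PP_m^{-1}(\PP_m\mathcal K)$, Fatou's lemma gives
$\nu^0(\mathcal K)\le\liminf\nu_m^0(\PP_m\mathcal K)$. Let
$\mathcal U\subset\mathcal B$ be the closed $\eta$-neighborhood of
$\Phi_t\mathcal K$, with $0<\eta<1$. It contains $\Phi^m_t\PP_m\mathcal K$ for
large $m$. The functions
$\mathbf 1_{\mathcal U}(\PP_m\psi)e^{-R^0(\PP_m\psi)}$ are bounded in
$L^2(\mu)$, and they eventually vanish at each $\psi\notin\mathcal U$. By
uniform integrability, $\limsup\nu_m^0(\mathcal U)\le\nu^0(\mathcal U)$. With
\eqref{almost}, we obtain $\nu^0(\mathcal K)\le\nu^0(\mathcal U)$. Letting
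$\eta\to0$ gives $\nu^0(\mathcal K)\le\nu^0(\Phi_t\mathcal K)$.

With the same $\mathcal B$ and $\kk_0$, this argument applies to every compact
subset of $\mathcal K$, and also backward in time from $\Phi_t\mathcal K$. Hence
$\Phi_t:\mathcal K\to\Phi_t\mathcal K$ preserves $\nu^0$. Since $I$ is
conserved, $\nu(\Phi_t\mathcal K)=\nu(\mathcal K)$. The measures $\nu$ and
$\nu(\Phi_t\,\cdot\,)$ are finite on balls of the separable Banach space $X$,
and thus inner regular. They agree on compact sets, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}\,{\rm(ii)}]
The functions $W_\kk(\psi)=\sup_{t\in\R}\|\Phi_t\psi\|_{\infty,\kk}$ are Borel
and invariant. By Proposition \ref{PROP:NC}, $W_\kk\to0$ pointwise on $X$ as
$\kk\to\infty$. For $i,j\ge1$, choose $\kk_{i,j}$ with
$\mu(W_{\kk_{i,j}}>1/i)\le2^{-i-j}$, and set
\[
\mathcal S_j=\bigcap_{i\ge1}\{W_{\kk_{i,j}}\le1/i\}.
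\]
This set is invariant and non-concentrating, and
$\mu(\mathcal S_j)\ge1-2^{-j}$. By Theorem \ref{THM:1},
$f_j=\mathbf 1_{\mathcal S_j}e^{-R}$ belongs to $L^p(\mu)$ for every finite $p$.
By part (i), $f_j\,d\mu$ is invariant. The series
\[
\sum_{j\ge1}\frac{2^{-j}f_j}{1+\|f_j\|_{L^j(\mu)}}
\]
converges in every $L^p(\mu)$, $1\le p<\infty$, and its sum is positive almost
everywhere. Dividing by its integral gives $f$.
\end{proof}

\subsection{Long-time behavior}

\begin{proof}[Proof of Corollary \ref{COR}]
Since $d\mu=e^Rd\nu$ and $\nu$ is invariant, we have
$d(\Phi_t)_*\mu=e^{R\circ\Phi_{-t}}d\nu$, which is the stated formula.
Recurrence follows from the Poincar\'e recurrence theorem for $\Phi_1$ and
$\rho=\rho_{s,\beta}$ on the separable space $X$, since $\rho$ and $\mu$ are
equivalent.

As $f\in L^2(\mu)$, Fernique's theorem gives
$\rho(\|\psi\|_X>A)\les e^{-cA^2}$. For $A,T\ge1$, we divide $[-T,T]$ into
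intervals of length $cA^{-2}$. Invariance and Lemma \ref{LEM:GWP} then give, as
in \cite{Bo},
\[
\rho\Big(\sup_{|t|\le T}\|\Phi_t\psi\|_X>CA\Big)\les TA^2e^{-cA^2}.
\]
Take $T=2^j$ and $A=C'\sqrt j$ with $C'$ large, and apply the Borel--Cantelli
lemma.
\end{proof}

\end{document}
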